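\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lc}{\mathfrak c}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lz}{\mathfrak z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}

\title[Submanifolds of arbitrary co-index]{Inhomogeneous submanifolds with
arbitrary co-index of extrinsic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C40, 53C42, 53C35, 57S15}

\keywords{Almost symmetric submanifolds; co-index of extrinsic symmetry;
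cohomogeneity; s-representations}

\begin{document}

\begin{abstract}
For every $k$, we describe the properly embedded submanifolds of a complete
Riemannian manifold whose co-index of extrinsic symmetry is everywhere at
most~$k$. They have cohomogeneity at most~$k$, and the inhomogeneous ones are
swept out by homogeneous submanifolds of smaller co-index. In Euclidean space
we list those of cohomogeneity $k$ or $k-1$, which include all inhomogeneous
submanifolds of co-index two.
\end{abstract}

\maketitle

\section{Introduction}

A Euclidean submanifold is \emph{symmetric} if the reflections in its affine
normal spaces preserve it. By a theorem of Ferus~\cite{Fe}, it is then, up to
a Euclidean factor, an orbit of an \emph{s-representation}, that is, of the
isotropy representation of a symmetric space. Gorodski and Olmos~\cite{GO1}
allowed the reflection to fix a tangent line as well. They showed that the
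resulting \emph{almost symmetric} submanifolds have cohomogeneity at most one,
and they listed the homogeneous ones. In~\cite{GO2} they obtained all the
inhomogeneous ones by moving a symmetric submanifold along a curve. They also
defined a co-index of extrinsic symmetry, and posed in~\cite{GO1} the problem
of organizing submanifolds according to it. We know of no earlier results
beyond co-index one. In this paper we extend the description in~\cite{GO2} to
every co-index and every complete ambient space.

Let $Q$ be a connected complete Riemannian manifold. Unless otherwise stated,
submanifolds are smooth, connected and properly embedded, and homogeneity and
cohomogeneity refer to the group of ambient isometries preserving the
submanifold. A \emph{$k$-symmetry} of $M\subset Q$ at $p\in M$ is an isometry
$\sigma$ of $Q$ with $\sigma^2=1$, $\sigma M=M$ and $\sigma p=p$, such that
$d\sigma_p$ is the identity on $\nu_pM$ and its fixed subspace in $T_pM$ has
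dimension~$k$. The least $k$ for which one exists is the \emph{co-index} of
$M$ at~$p$. We call $M$ \emph{$k$-almost symmetric} if it has a $k$-symmetry
at each point.

Consider a closed connected group $K$ of isometries of $Q$, an isometry
$\sigma$ with $\sigma^2=1$ that normalizes $K$, and a component $\Sigma$ of
the fixed point set of~$\sigma$. We call $x\in\Sigma$ \emph{good} if
$\nu_x\Sigma\subset T_x(Kx)$, and we call $(K,\sigma,\Sigma)$ a \emph{model}
if there is a good point. A point $x$ is good exactly when $\sigma$ is a
$d$-symmetry of $Kx$ at $x$ for some~$d$. Thus a model amounts to a
homogeneous $d$-almost symmetric submanifold, given with a transitive group
and a $d$-symmetry normalizing it.

\begin{thm}\label{main}
Let $(K,\sigma,\Sigma)$ be a model in $Q$, and let $P$ be a $k$-dimensional
submanifold of $\Sigma$ containing a good point. Assume that $KP$ is closed,
as is the case if $K$ is compact, and that $P$ is open in $KP\cap\Sigma$. Then:
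\begin{enumerate}
\item[1.] $KP$ is a $k$-almost symmetric submanifold of $Q$ of dimension
$k+\codim\Sigma$.
\item[2.] For some $d\leq k$, the principal $K$-orbits in $KP$ are $d$-almost
symmetric submanifolds of $Q$ and have codimension $k-d$ in $KP$.
\end{enumerate}
Conversely, let $M$ be a submanifold of $Q$ such that the points at which it
has a $k$-symmetry do not form a null set in~$M$. Then $M$ arises in this way,
with $K$ the identity component of the group of isometries of $Q$
preserving~$M$.
\end{thm}

\begin{cor}\label{bound}
Let $k$ be the maximum of the co-index over a submanifold $M$ of $Q$. Then the
co-index equals $k$ almost everywhere, $M$ is $k$-almost symmetric, and $M$
has cohomogeneity at most~$k$.
\end{cor}

The bound is attained for all $0\leq k\leq n$: take an ellipsoid in $\R^{n+1}$
with $n+1-k$ equal semi-axes and no other repetitions.

In Euclidean space we make the cases $d=0$ and $d=1$ explicit. For
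$i=1,\ldots,r$, where $r\geq0$, let $K_i$ act on $V_i$ as an irreducible
s-representation with Cartan subspace $\La_i$ and Weyl group $W_i$, and let
$v_i\in\La_i$ be a nonzero vector whose orbit is symmetric. In rank one we
take $K_i=SO(V_i)$. Let $V_0$ be any Euclidean space. A \emph{standard datum}
consists of these objects and one further factor $(K',V',\La',W',v')$, with
$v'\in\La'$, of one of three types.
\begin{enumerate}
\item[I.] $V'=0$.
\item[II.] $(K',V')$ is an irreducible s-representation, $\La'$ and $W'$ are
as above, and $K'v'$ is almost symmetric. Apart from round spheres, these
orbits are tabulated in \cite[Theorem~2.2(a)]{GO1}.
\item[III.] $K'v'$ has codimension three in $V'$, and $(K',V')$ is one of the
following, where $\R^3$ is the space of traceless Hermitian $2\times2$
matrices:
\[ \begin{array}{llll}
K' & V' & \La' & (a,b)\\ \hline
SO(n),\ n\geq3 & \R^n\oplus\R^n & \R^2\oplus\R^2 & (1,1)\\
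U(2) & \C^2\oplus\R^3 & \mbox{real points} & (2,1)\\
U(1)\times SU(2)\times U(1) & \C^2\oplus\C^2 & \mbox{real points} & (2,2)
\end{array} \]
We identify $\La'$ with $\C\oplus\C$, representing a real traceless symmetric
matrix by its first row. The group $W'$ is generated by
$(z,w)\mapsto(\bar z,\bar w)$ and the maps $(z,w)\mapsto(sz,tw)$ with
$|s|=|t|=1$ and $s^a=t^b$.
\end{enumerate}
Put
\begin{gather*}
V=V_0\oplus V'\oplus V_1\oplus\cdots\oplus V_r,\qquad
\La=V_0\oplus\La'\oplus\La_1\oplus\cdots\oplus\La_r,\\
K=K'\times K_1\times\cdots\times K_r,\qquad
W=W'\times W_1\times\cdots\times W_r,
\end{gather*}
and $v=v'+v_1+\cdots+v_r$. The \emph{walls} are the reflecting hyperplanes in
$\La$ of the groups $W_i$ and, in type~II, of $W'$. Let $\Lambda\subset\La$ be
the intersection of the walls through~$v$. A \emph{profile} is a submanifold
$L$ of $\Lambda$ that passes through $v$ and is open in $WL$.

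\begin{thm}\label{euclid}
Let $L$ be a profile, of dimension $k$ in types I and III and of dimension
$k-1$ in type~II. Then $KL$ is a $k$-almost symmetric submanifold of $V$. The
cohomogeneity of $K$ on it is $k$ in type~I and $k-1$ otherwise.

Conversely, every $k$-almost symmetric Euclidean submanifold that has no
Euclidean factor and has cohomogeneity at least $k-1$ is congruent to one of
these, and to one of type~I if its cohomogeneity is~$k$. In particular, up to
a Euclidean factor, the list contains every inhomogeneous submanifold of
co-index at most two.
\end{thm}

In types I and II, openness of $L$ in $WL$ means that $L$ is invariant under
the reflection in each wall it meets (Lemma~\ref{walls}). In type~I we have
$\Lambda=V_0\oplus\R v_1\oplus\cdots\oplus\R v_r$, and the condition becomes:
the coordinate along $v_i$ has no zero on $L$, unless $K_iv_i$ is a round
sphere and $L$ is invariant under the change of sign of that coordinate. On a
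curve at most two of these coordinates can vanish, which gives the three
families of~\cite{GO2}. We assume neither fullness nor irreducibility, so our
list also contains products and some homogeneous submanifolds. It covers
submanifolds of spheres as well, since a Euclidean $k$-symmetry of such a
submanifold fixes the center. In the appendix we treat complete immersions of
cohomogeneity~$k$; for $k=1$ this removes the embeddedness hypothesis
from~\cite{GO2}.

We do not enumerate the models with $d\geq2$. So the homogeneous submanifolds
of co-index two are not listed, and in cohomogeneity less than $k-1$
Theorem~\ref{main} is a reduction to the homogeneous case. Non-polar models
occur for arbitrarily large $d$. For instance, let $SO(n)$ act on $n\times m$
matrices, $2\leq m<n$, and let $\sigma$ change the sign of the last $n-m$
rows. Then $d=m(m-1)/2$, and the conditions on $P$ are that it contain an
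invertible $m\times m$ matrix and be open in $O(m)P$.

In a model, $\Sigma$ plays the role of a generalized section in the sense
of~\cite{GOT}. Our way of proving that $KP$ is smooth, through its squared
distance function, comes from Poly and Raby~\cite{PR} and from Daniilidis,
Drusvyatskiy and Lewis~\cite{DDL}, who used it for conjugation invariant sets
of symmetric matrices. Hypersurfaces invariant under polar representations
were described by profiles in~\cite{MT}.

\section{Preliminary material}

We will use the following known results. In (A) and (B), $C$ is a compact
group, not necessarily connected, acting orthogonally on~$U$.
\begin{enumerate}
\item[(A)] Every smooth $C$-invariant function on $U$ is a smooth function of
finitely many generators of the algebra $\R[U]^C$ \cite{Sch}.
\item[(B)] If $H$ is a principal isotropy group, then restriction is an
isomorphism $\R[U]^C\to\R[U^H]^{N_C(H)}$ \cite{LR}.
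\item[(C)] If a compact connected irreducible subgroup of $SO(U)$ is not
transitive on the unit sphere, then it leaves invariant every algebraic
curvature tensor with values in its Lie algebra \cite{Si}. Consequently, the
group of an irreducible s-representation is the largest connected subgroup of
$SO(U)$ preserving any given nonzero orbit that is not a sphere
\cite[Remark~3.1]{GO1}.
\item[(D)] A complete immersed Euclidean submanifold with parallel second
fundamental form covers a product of a Euclidean space and symmetric orbits
$K_iv_i$ of irreducible s-representations. These orbits are most singular: the
isotropy algebra at $v_i$ fixes only the line $\R v_i$ in the normal space
\cite{Fe,BCO}.
\item[(E)] A full irreducible compact homogeneous almost symmetric Euclidean
submanifold of dimension at least two is an orbit of an s-representation or a
principal orbit of one of the three representations of type~III
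\cite[Theorem~2.2(b)]{GO1}.
\item[(F)] The decomposition of a full compact Euclidean submanifold into
irreducible extrinsic factors is unique up to order (apply
\cite[Appendix]{GO2} to the universal covering).
\end{enumerate}

Superscripts $\pm$ denote the $\pm1$-eigenspaces of $\sigma$. For
$x\in\Sigma$ we have $\Lk^+x\subset T_x\Sigma$ and $\Lk^-x\subset\nu_x\Sigma$.
Hence each of the following says that $x$ is good: $\Lk^-x=\nu_x\Sigma$;
$\nu_x(Kx)\subset T_x\Sigma$; the map $K\times\Sigma\to Q$ is a submersion at
$(1,x)$.

\begin{lem}\label{model}
Let $(K,\sigma,\Sigma)$ be a model and put $\hat K=K\cup\sigma K$. Then:
\begin{enumerate}
\item[(a)] $K\Sigma=Q$. In particular, $\sigma$ maps each $K$-orbit to itself.
\item[(b)] The $\hat K$-principal points lying in $\Sigma$ are good and are
dense in~$\Sigma$.
\item[(c)] If $X\neq\emptyset$ is closed and $K$-invariant, then
$\dist(x,X)=\dist(x,X\cap\Sigma)$ for all $x\in\Sigma$.
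\item[(d)] If the restriction to $\Sigma$ of a $K$-invariant function $f$ on
$Q$ is smooth near $q\in\Sigma$, then $f$ is smooth near~$q$.
\end{enumerate}
\end{lem}

\Pf Let $p$ be good. A shortest geodesic from the closed orbit $Kp$ to a given
point can be moved by $K$ so as to start at $p$. It is then normal to $Kp$,
hence tangent to $\Sigma$, hence contained in $\Sigma$. This gives~(a).

At a principal point $x\in\Sigma$, the element $\sigma\in\hat K_x$ acts
trivially on $\nu_x(Kx)$, so $x$ is good. The $K$-translates of good points
form an open set, so we may take $p$ principal. Let $K^+$ be the identity
component of the centralizer of $\sigma$ in $K$. The normal space of $K^+p$ in
$\Sigma$ is $\nu_p(Kp)$. Thus every point of $\Sigma$ is $K^+$-conjugate to a
point on a geodesic $\gamma$ that starts at $p$ normally to $Kp$. This
geodesic is normal to all the orbits it meets. By the slice theorem, outside a
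discrete set of parameters the isotropy group of $\gamma(t)$ is the pointwise
stabilizer of $\gamma$, which is $\hat K_p$. This gives~(b).

A shortest geodesic from $x$ to $X$ is normal to the orbit of its endpoint,
and therefore to $Kx$. If $x$ is good, it lies in $\Sigma$. Now (c) follows
from (b) by continuity.

For (d), let $C=\hat K_q$ act on $U=\nu_q(Kq)$. Since
$T_q\Sigma=\Lk^+q\oplus U^+$, the $K^+$-translates of the points $\exp_qu$,
with $u\in U^+$ small, cover a neighborhood of $q$ in $\Sigma$. By (b), one of
the points $\exp_qu$ is principal. Then $H=C_u$ is a principal isotropy group
of $U$ and contains $\sigma$, so $U^H\subset U^+$. Multiply $f\circ\exp_q$ by
a radial bump function of small support. By (a) the result is a $C$-invariant
function $F$ on $U$, and its restriction to $U^H$ is smooth. By (A), applied
to $N_C(H)$, and (B), $F$ agrees on $U^H$ with a smooth $C$-invariant function
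on $U$. Since $CU^H=U$, the two agree everywhere. By the slice theorem $f$ is
smooth near~$q$. \EPf

\begin{lem}[cf.~\cite{PR}]\label{dist}
A closed subset $X$ of $Q$ is a submanifold near $q\in X$ if and only if
$\rho=\frac12\dist(\cdot,X)^2$ is smooth near~$q$.
\end{lem}

\Pf Necessity follows from the tubular neighborhood theorem. Suppose $\rho$ is
smooth near $q$. Let $x$ be close to $q$ and let $y\in X$ be nearest to $x$.
The function $\frac12\dist(\cdot,y)^2$ is smooth near $x$, dominates $\rho$,
and equals $\rho$ at $x$. Comparing gradients gives
$y=\exp_x(-\mathrm{grad}\,\rho)$. So near $q$ the set $X$ is the image of a
smooth retraction, and such an image is a submanifold \cite[1.13]{KMS}. \EPf

\begin{lem}\label{inv}
Let $(K,\sigma,\Sigma)$ be a model and let $M$ be a $K$-invariant submanifold
through a good point $p$. Let $P$ be the component of $M\cap\Sigma$ through
$p$, and put $k=\dim M-\codim\Sigma$. Then $P$ is a $k$-dimensional
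submanifold, $P$ is open in $M\cap\Sigma$, $M=KP$, and $M$ is $k$-almost
symmetric. Moreover, some good point $x\in P$ has a $K$-orbit that is principal
in $M$. If $d=\dim\Lk^+x$, this orbit is $d$-almost symmetric and has
codimension $k-d$ in~$M$.
\end{lem}

\Pf By Lemma~\ref{model}(a), $\sigma M=M$. So $P$ is a component of the fixed
point set of an isometry of the complete manifold $M$. It is therefore a
totally geodesic submanifold of $M$, open in $M\cap\Sigma$. Since
$\nu_p\Sigma=\Lk^-p\subset T_pM$, we have $\dim P=k$. By counting dimensions,
$T_yM=T_yP\oplus\nu_y\Sigma$ for all $y\in P$, so $\sigma$ is a $k$-symmetry
at each point of $P$. The proof of Lemma~\ref{model}(a), carried out in $M$,
gives $M=KP$. Hence the conjugates of $\sigma$ provide $k$-symmetries
everywhere. The $K$-translates of the good points of $P$ form an open subset
of $M$, so $x$ exists. Finally, $T_x(Kx)=\Lk^+x\oplus\nu_x\Sigma$. \EPf

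\section{Characterization of $k$-almost symmetric submanifolds}

Let $M$ be a submanifold of $Q$, and let $G$ be the Lie group of isometries of
$Q$ that preserve~$M$. Together with Lemma~\ref{inv}, the next proposition
proves the converse part of Theorem~\ref{main}.

\begin{prop}\label{sard}
If the points at which $M$ has a $k$-symmetry do not form a null set, then
some $k$-symmetry $\sigma$ at some $p\in M$ defines a model
$(G^0,\sigma,\Sigma)$ for which $p$ is good.
\end{prop}

\Pf Let $\sigma$, $\tau$ be nearby elements of $G$ with $\sigma^2=\tau^2=1$,
and write $\tau\sigma=\exp X$ with $X$ small. Conjugation by $\sigma$ inverts
$\tau\sigma$, so $X\in\Lg^-$ and $\tau=\exp(X/2)\,\sigma\exp(-X/2)$. Thus the
$G^0$-conjugacy classes are open in $\{\sigma\in G:\sigma^2=1\}$, and there
are only countably many of them.

The fixed point set in $M$ of such a $\sigma$ has countably many components
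$P$. Let $\Sigma\supset P$ be the corresponding component in $Q$. Then
$\sigma$ is a $k$-symmetry at a point of $P$ if and only if $\dim P=k$ and
$\codim\Sigma=\dim M-k$, which does not depend on the point. So the points
with a $k$-symmetry form a countable union of sets $G^0P$, and one of these is
not null. By Sard's theorem and equivariance, the map $G^0\times P\to M$ is a
submersion at some $(1,p)$. Taking $(-1)$-eigenspaces in $T_pM=\Lg p+T_pP$
gives $\nu_p\Sigma=\Lg^-p$. \EPf

\medskip

To deduce Corollary~\ref{bound}, take the least $k$ for which the hypothesis
of the proposition holds. The co-index is then at least $k$ almost everywhere.
By Lemma~\ref{inv}, $M$ is $k$-almost symmetric and has cohomogeneity at
most~$k$.

For the rest of this section $Q=V$ is a Euclidean space. If $M=\R^m\times M'$
with $m$ maximal, then $G$ respects this splitting and contains the point
reflections of $\R^m$. So $M$ and $M'$ have the same co-index and the same
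cohomogeneity. We therefore assume that $M$ has no Euclidean factor, that is,
$\Lg$ contains no nonzero constant vector field.

\begin{lem}\label{normal}
Let $(C,\sigma,U^+)$ be a model in a Euclidean space $U$, with $C$ and
$\sigma$ linear. If $X\in\mathfrak{so}(U)$ normalizes $\Lc$ and
$\sigma X\sigma=-X$, then $\exp X$ maps each $C$-orbit to itself.
\end{lem}

\Pf The map $g=\exp(X/2)$ permutes the $C$-orbits, and $\sigma$ preserves each
of them. Hence so does $(g\sigma g^{-1})\sigma=\exp X$. \EPf

\begin{lem}\label{linear}
Let $\sigma$ and $p$ be as in Proposition~\ref{sard}. For a suitable origin,
$\sigma$ and all elements of $\Lg^-$ are linear.
\end{lem}

\Pf Taking linear parts embeds $\Lg$ in $\mathfrak{so}(V)$. So $\Lg$ is the
sum of its center $\Lz$ and of $[\Lg,\Lg]$, which generates a compact group
and hence vanishes on an affine subspace. The norm of a Killing field $Z$ is
minimal along an affine subspace, on which $Z$ is constant. This subspace is
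preserved by the Killing fields commuting with $Z$, and it meets every
$Z$-invariant affine subspace. Therefore the zeros of $[\Lg,\Lg]$ that
minimize the norms of all $Z\in\Lz$ form a nonempty affine subspace $A$. It is
$G$-invariant, and $\Lg$ acts on it by translations.

Place the origin at a point of $A$ fixed by $\sigma$, and put $B=A^\perp$.
Each $X\in\Lg$ has the form $\tau(X)+X_0$, where $\tau(X)\in A$ is constant
and $X_0\in\mathfrak{so}(B)$. The ideal $\ker\tau$ is the Lie algebra of the
compact connected isotropy group $G_0$ of the origin. Given $w\in B^-$, there
is $X\in\Lg^-$ with $X(p)=w$, and then $\tau(X)=0$. So the $B$-component of
$p$ is good for $(G_0,\sigma,B^+)$. By Lemma~\ref{normal}, for every
$X\in\Lg^-$ the flow of $X_0$ preserves each $G_0$-orbit, and hence preserves
$M$. Thus $\tau(X)=X-X_0$ belongs to $\Lg$, and it must vanish. \EPf

\medskip

Let $C$ be a compact connected group normalized by $\sigma$. The ideal
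$\Lc^-+[\Lc^-,\Lc^-]$ is the sum of a semisimple ideal and the Lie algebra of
a compact central subgroup. So $\exp\Lc^-$ generates a compact normal subgroup,
which we call the \emph{transvection subgroup} of~$C$.

\begin{prop}\label{datum}
Let $M\subset V$ be $k$-almost symmetric, without Euclidean factor, and of
cohomogeneity at least $k-1$. Then, up to congruence, there is a standard datum
such that $M$ is $K$-invariant, $v\in M$, and $Kv$ has maximal dimension among
the $K$-orbits in $M$. The codimension of $Kv$ in $M$ is $k$ in type~I and
$k-1$ otherwise. If $M$ has cohomogeneity $k$, the datum is of type~I.
\end{prop}

\Pf Let $C$ be the transvection subgroup of the group $G_0$ above. Then
$\Lc^-=\Lg^-$, so $(C,\sigma,V^+)$ is a model. By Lemma~\ref{inv} we may take
a good point $p\in M$ such that $S=Cp$ is principal in $M$, of codimension
$k-d$, where $d=\dim\Lc^+p$. Since $C\subset G$, we have $d\leq1$, and $d=0$
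if $M$ has cohomogeneity~$k$.

\smallskip
\emph{Step 1: the symmetric factors.} Let $V_0$ be the fixed space of $C$. It
is orthogonal to $\Lc^-p=V^-$, and we may move the origin inside it so that
$p\perp V_0$. The span of $S$ contains $V^-$. On its orthogonal complement
$\sigma$ acts trivially, hence so do $\Lc^-$ and $C$. Thus $S$ is full in
$V_0^\perp$.

By (F), $C$ preserves the span of each irreducible factor of $S$, and $\sigma$
permutes these spans. The component of $p$ in each span is a nonzero normal
vector, so $\sigma$ preserves each of them. Therefore
\[ S=S'\times S_1\times\cdots\times S_r\subset
V'\oplus V_1\oplus\cdots\oplus V_r, \]
where $\sigma$ restricts to a symmetry of each $S_i$. Here $V'=0$ if $d=0$. If
$d=1$, then $S'$ is full and irreducible in $V'$, and $\sigma$ restricts to an
almost symmetry of it. Moreover $\dim S'\geq2$, because $C$ acts nontrivially
on $V'$ and so $V'^-\neq0$.

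By (C) and (D), $S_i=K_iv_i$ as in a standard datum, and $C$ acts on
$V''=\bigoplus_{i\geq1} V_i$ through a subgroup of $K''=\prod K_i$. Write
$p=p'+p''$. An element of $\Lk''^-$ that kills $p''$ preserves the tangent
space $V''^-$ and the normal space $V''^+$ of $K''p''$. It also interchanges
them, so it is zero. Since $\Lc^-p=V^-$, it follows that $\Lc^-$ projects onto
$\Lk''^-$. The ideal of $\Lk''$ complementary to $\Lk''^-+[\Lk''^-,\Lk''^-]$
lies in $\Lk''^+$. It vanishes at $p''$, hence on $K''p''$, hence on $V''$. So
$C$ projects onto $K''$. If $d=0$ we are done. From now on $d=1$.

\smallskip
\emph{Step 2: splitting the action.} Let $C'$ be the transvection subgroup of
the connected kernel of $C\to K''$. It is normal in $C$. For $w\in V'^-$,
choose $X\in\Lc^-$ with $Xp=w$. Then $Xp''=0$, so $X$ vanishes on $V''$ by
Step~1. Thus $\Lc'^-p'=V'^-$. By Lemma~\ref{normal}, $C$ and $C'$ have the
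same orbits in $V'$. Hence $C$ and $C'\times K''$ have the same orbits in $V$.
It now suffices to find a group $K'$ of type II or III that has the same
orbits as $C'$ in the projection of $M$ to $V'$; we can then move $p$ into
$\La$ and call it $v$. Let $\hat C\supset C'$ be the largest connected
subgroup of $SO(V')$ preserving $S'$. It is normalized by $\sigma$.

\smallskip
\emph{Step 3: $S'$ is not an orbit of an s-representation.} By (E), $S'$ is a
principal orbit of a group $K'\subset\hat C$ of type~III. Representations of
cohomogeneity at most two are polar, hence orbit equivalent to
s-representations~\cite{Da}. So $\hat C$ has cohomogeneity three, and so do
its subgroups $K'$ and $C'$, which are transitive on $S'$. Nested compact
connected groups of equal cohomogeneity have the same orbits, and this case is
settled.

\smallskip
\emph{Step 4: $S'$ is an orbit of an s-representation.} If $S'$ is a sphere,
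take $K'=SO(V')$. Otherwise, by (C), $\hat C$ acts as an irreducible
s-representation of rank $\ell\geq2$. Let $\hat\Lh$ be its isotropy algebra
at~$p'$.

We first show that $\hat\Lh^-=0$. An element $X$ of it kills $\nu_{p'}S'$ and
maps $V'^-$ into the line $(T_{p'}S')^+$, so its rank is at most two. If
$X\neq0$, it is a decomposable $2$-form, and $X\otimes X$ is an algebraic
curvature tensor with values in $\hat\Lc$. By (C) the image of $X$ is a
$\hat C$-invariant plane. Then $\dim V'=2$, which is absurd.

It follows that $\hat\Lc^-=\Lc'^-$. So $\Lc'$ is an ideal of $\hat\Lc$, and
the complementary ideal $\mathfrak j$ lies in $\hat\Lc^+$. An element of
$\mathfrak j$ that kills $p'$ vanishes on $S'=C'p'$, and hence is zero.
Therefore $\dim\mathfrak j\leq d=1$. If $\mathfrak j=0$, take $K'=\hat C$.

Otherwise the symmetric space is Hermitian, and $\mathfrak j$ is spanned by
the complex structure $J$, which commutes with $\sigma$. By~\cite{Mo}, a
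Cartan subspace through $p'$ has an orthogonal basis $e_1,\ldots,e_\ell$, with
dual basis $\epsilon_1,\ldots,\epsilon_\ell$, such that the restricted roots
are $\pm\epsilon_i\pm\epsilon_j$, $\pm2\epsilon_i$ and possibly
$\pm\epsilon_i$, and $Je_i$ spans the root space of $2\epsilon_i$. The $e_i$
are normal to $S'$, so $\sigma$ fixes all the $Je_i$. Also $Je_i$ is tangent to
$S'$ whenever $\epsilon_i(p')\neq0$. As $d=1$, we may assume $p'\in\R e_1$.
The roots vanishing at $p'$ then form an irreducible system of rank $\ell-1$.
Hence
\[ V'^+=\C p'\oplus U,\qquad\nu_{p'}S'=\R p'\oplus U, \]
where $\hat\Lh$ acts irreducibly on $U$. The ideal $\Lh'=\hat\Lh\cap\Lc'$ has
codimension one in $\hat\Lh$, and its fixed space in $U$ is $U$ or $0$.

If it is $U$, then $\dim U\leq2$. So $\ell=2$ and $\epsilon_2$ is not a root.
The Hermitian symmetric space is then of tube type and rank two, so
$(\hat C,V')=(SO(2)\times SO(n),\R^2\otimes\R^n)$ with $n\geq3$. Thus
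$C'=SO(n)$ and $S'$ has codimension three. This is type~III.

Suppose it is $0$. Every $C$-orbit in $M$ meets a geodesic of $M$ that starts
at $p$ normally to $S$. Such a geodesic is fixed pointwise by $\sigma$, and
also by $\Lh'$, because $S$ is principal. So its $V'$-component lies in
$\C p'\subset\R S'$. Hence $M$ projects into the cone $\R S'$, on which $C'$
and $\hat C$ have the same orbits. We take $K'=\hat C$. \EPf

\section{Construction of $k$-almost symmetric submanifolds}

We now prove parts 1 and 2 of Theorem~\ref{main}. Put $M=KP$; this set is
closed and connected. Let $q\in P$. By Lemma~\ref{model}(c) and the openness
of $P$ in $M\cap\Sigma$,
\[ \dist(x,M)=\dist(x,M\cap\Sigma)=\dist(x,P) \]
for all $x\in\Sigma$ near $q$. So the $K$-invariant function
$\dist(\cdot,M)^2$ has a smooth restriction to $\Sigma$ near $q$. By
Lemma~\ref{model}(d) it is smooth near $q$ in $Q$. By Lemma~\ref{dist}, $M$ is
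a submanifold near $q$, and hence everywhere. Since $P$ is a component of
$M\cap\Sigma$, Lemma~\ref{inv} gives the remaining assertions. This finishes
the proof of Theorem~\ref{main}.

Theorem~\ref{euclid} follows from Corollary~\ref{bound},
Proposition~\ref{datum} and the next result.

\begin{prop}\label{profile}
Fix a standard datum. The submanifolds $KL$, with $L$ a profile, are exactly
the $K$-invariant submanifolds through $v$ in which $Kv$ is an orbit of
maximal dimension. Put $k=\dim L$ in types I and III, and $k=\dim L+1$ in
type~II. Then $KL$ is $k$-almost symmetric, and $Kv$ has codimension $k$ in
$KL$ in type~I and $k-1$ otherwise.
\end{prop}

\Pf Define $\sigma$ to be the identity on $V_0$ and the symmetry of $K_iv_i$
at $v_i$ on $V_i$. On $V'$ let it be an almost symmetry of $K'v'$ at $v'$ in
type~II, and the reflection in $\La'$ in type~III. In type~III this is a
diagonal matrix in $O(n)$ or complex conjugation; in the other factors we use
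(C). In all cases $\sigma$ normalizes $K$ and fixes $\La$ pointwise. In
type~III, $\Lk'^+$ acts on $\La'$ as the one-dimensional Lie algebra of $W'$.
So the normal space of $K'v'$ at $v'$, which has dimension three, meets
$\La'$ in dimension at least three, and thus lies in $\La'$. Hence $v$ is good
in all types.

We claim that:
\begin{enumerate}
\item[(i)] every $K$-orbit meets $\La$ in a $W$-orbit, and
$\dist(x,Ky)=\dist(x,Wy)$ for $x$, $y\in\La$;
\item[(ii)] every $W$-invariant polynomial on $\La$ extends to a $K$-invariant
polynomial on~$V$.
\end{enumerate}
Both can be checked factor by factor. For s-representations they are classical,
(ii) being Chevalley's restriction theorem. In the three cases of type~III,
the $K'$-orbits are the common level sets of, respectively,
\[ |x|^2,\,|y|^2,\,\langle x,y\rangle;\qquad
|x|^2,\,|A|^2,\,\langle Ax,x\rangle;\qquad
|x|^2,\,|y|^2,\,|\langle x,y\rangle|^2. \]
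On $\La'$ these polynomials generate the same algebra as $|z|^2$, $|w|^2$ and
$\mathrm{Re}(z^a\bar w^b)$, which is the algebra of $W'$-invariants. Together
with Lemma~\ref{model}(a) and~(c), this proves the claim.

Let $X\subset V$ be closed and $K$-invariant. By (i), $\dist(\cdot,X)^2$
restricts on $\La$ to $\dist(\cdot,X\cap\La)^2$. By (A), (ii) and an invariant
cutoff, the first function is smooth near $X$ if and only if the second is
smooth near $X\cap\La$. By Lemma~\ref{dist}, $X$ is a possibly disconnected
submanifold if and only if $X\cap\La$ is one.

If $L$ is a profile, then $KL\cap\La=WL$ is a possibly disconnected
submanifold, so $KL$ is a submanifold. No orbit through $\Lambda$ has larger
dimension than $Kv$.

Conversely, let $M$ be a $K$-invariant submanifold through $v$ in which $Kv$
has maximal dimension. Let $L$ be the component of $M\cap\La$ through $v$. It
is a submanifold, open in $WL$. The sets $WL$ and $(M\cap\La)\setminus WL$ are
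closed and $W$-invariant. Their $K$-saturations are disjoint and closed, so
$M=KL$ by connectedness. A point of $L$ near $v$ lies only on walls through
$v$. It lies on all of them, since otherwise its orbit would have larger
dimension than $Kv$. So the reflection in a wall through $v$ induces an
isometry of $L$ that is the identity near $v$, and hence everywhere. Thus
$L\subset\Lambda$, and $L$ is a profile.

It remains to count dimensions. For $x\in L$, the rank of $K\times L\to V$ at
$(g,x)$ is
\[ \dim\Lk^-x+\dim(\Lk^+x+T_xL). \]
The first term is at most $\dim V^-$. In types I and II the isotropy algebra
$\Lk_v$ kills $\Lambda$. So $\Lk^+x=0$ in type~I, and $\dim\Lk^+x\leq1$ in
type~II, where $\Lk^+v$ is a line orthogonal to $\La$. In type~III,
$\Lk^+x\subset T_xL$, because the identity component of $W$ preserves $L$.
Hence the rank is at most $\dim V^-+k$, with equality at $v$. By Sard's
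theorem $\dim KL=\dim V^-+k$, and by Lemma~\ref{inv} $KL$ is $k$-almost
symmetric. Finally, $\dim Kv$ equals $\dim V^-$ in type~I and $\dim V^-+1$
otherwise. \EPf

\begin{lem}\label{walls}
In types I and II, a submanifold $L$ of $\La$ is open in $WL$ if and only if
it is invariant under the reflection in each wall that it meets.
\end{lem}

\Pf If $L$ is open in $WL$, it is a component of $WL$, so any element of $W$
fixing one of its points preserves it. For the converse, let $W_L$ be generated
by the reflections in the walls that meet $L$. As $W$ is finite, it suffices to
show that $x$, $wx\in L$ implies $w\in W_L$. Choose $u\in W_L$ such that $x$
and $uwx$ lie in the same closed chamber of $W_L$. Both points lie in $L$,
which is connected, so no wall of $W$ strictly separates them. They therefore
lie in a common closed chamber of $W$, and so $uwx=x$. The stabilizer of $x$
is generated by the reflections in the walls through $x$. Hence $uw\in W_L$.
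\EPf

\section{Appendix: Complete immersions}

Let $f:M\to V$ be a full isometric immersion of a connected complete manifold
into a Euclidean space. Let $G$ be the closed group of isometries $s$ of $M$
such that $f\circ s=g\circ f$ for some isometry $g$ of $V$. This $g$ is unique,
so $G$ also acts on $V$. We define the $k$-symmetries of $f$ as before, as
elements of~$G$.

\begin{thm}
Suppose that $f$ has a $k$-symmetry at each point. Then $G$ has cohomogeneity
at most $k$ on $M$. Suppose further that equality holds and that no
one-parameter group of translations preserves $f(M)$. Then
$f=\mathrm{pr}\circ F$, where $F:M\to KL$ is a covering map onto a submanifold
$KL\subset V\oplus\R^N$ of type~I, $\dim L=k$, $K$ acts trivially on $\R^N$,
and $\mathrm{pr}$ is the projection to~$V$.

Conversely, if such a projection restricts to an immersion of $KL$, then this
immersion has a $k$-symmetry at each point.
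\end{thm}

\Pf The converse holds because the symmetries built in
Proposition~\ref{profile} act trivially on $\R^N$.

The proofs of Proposition~\ref{sard} and Lemma~\ref{inv} can be carried out in
$M$. They give $\sigma\in G$, a $k$-dimensional component $P$ of its fixed
point set along which $\sigma$ is a $k$-symmetry, and a principal point
$p\in P$ with $T_pM=\Lg^-p\oplus T_pP$. So the cohomogeneity is
$k-\dim\Lg^+p$.

Assume it is $k$. Then $\Lg^+$ vanishes at $p$, and hence on $P$ because $p$
is principal. Moreover $\sigma$ is a symmetry of the immersed orbit $G^0p$,
which therefore has parallel second fundamental form. By (D) its image is
$\R^m\times K_1v_1\times\cdots\times K_rv_r$. As in Step~1 of
Proposition~\ref{datum}, $\Lg^-$ acts on $V$ as $\R^m\oplus\Lk^-$, where
$K=\prod K_i$. So $m=0$, and $K$ lies in the image of $G$. Let $\tilde K$ be
the identity component of its preimage. Then $\tilde K$ acts properly on $M$,
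and $M=\tilde KP$. Since $f(P)$ is fixed by $\sigma$ and by $\Lk^+$, it lies
in $\Lambda=V_0\oplus\R v_1\oplus\cdots\oplus\R v_r$.

Fix $q\in P$. Let $I$ be the set of $i\geq1$ for which $f(q)$ has zero
component in $V_i$, and put $K_I=\prod_{i\in I}K_i$. The space $df(T_qM)$ is
$K_I$-invariant and lies between $V^-$ and $V^-\oplus\Lambda$. For $i\in I$ it
thus contains $V_i$, so $V_i=V_i^-\oplus\R v_i$ and $K_i=SO(V_i)$. The normal
space of $\tilde Kq$ in $M$ is then
\[ U_0\oplus\bigoplus_{i\in I}V_i=K_I\,T_qP,\qquad U_0\subset\Lambda. \]
The group $K_{f(q)}$ is the product of $K_I$ and a group that fixes $\Lambda$
and the $V_i$, $i\in I$, pointwise. This has two consequences. First, for a
small normal slice $D$ at $q$, the set $f(D)=K_If(D\cap P)$ is
$K_{f(q)}$-invariant. Second, by (A), $M/\tilde K$ is a smooth manifold with
corners, locally modeled on $U_0\times[0,\infty)^I$.

Embed $M/\tilde K$ properly in some $\R^N$, let $\varphi:M\to\R^N$ be the
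induced smooth map, and set $F=(f,\varphi)$. This is an equivariant immersion,
and its image is closed because $K$ is compact. Near the orbit $KF(q)$ the
image equals $KF(D)$. The disk $F(D)$ is $K_{F(q)}$-invariant and orthogonal
at $F(q)$ to that orbit. So for $D$ small, $KF(D)$ is an embedded copy of
$K\times_{K_{F(q)}}F(D)$. Hence $F(M)$ is a properly embedded $K$-invariant
submanifold of the same dimension as $M$, and by Proposition~\ref{profile} it
is of the form $KL$. The metric induced by $F$ dominates that of $M$ and is
therefore complete, so $F:M\to KL$ is a covering map. \EPf

\end{document}
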